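\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Km}{K_{\downarrow}}

\begin{document}

\title{A short proof of the existence of a Sadovskii vortex patch: \\ Energy maximization among monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sadovskii vortex patch is a pair of opposite uniform vortices which share a boundary segment and translate rigidly under the planar Euler flow. We give a short, self-contained proof of the existence theorem of Choi, Jeong and Sim, including the formula for the speed and the continuity of the boundary. We maximize the Newtonian energy over a convex class of monotone densities in $\R^4$. Compactness is checked at two points, and comparison with a single competitor shows that the maximizer is a patch and determines its speed. The proof needs no rearrangement inequality, tail estimate, Lagrange multiplier rule or Poho\v{z}aev identity.
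\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The vorticity $\theta$ of an ideal fluid in the plane satisfies
\begin{equation}\label{eq:euler}
\partial_t\theta+\bu\cdot\nabla\theta=0,\qquad \bu=\nabla^\perp\psi[\theta],\qquad \psi[\theta]:=-\Big(\frac1{2\pi}\log|\cdot|\Big)*\theta,
\end{equation}
where $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$. For patches, the first equation means $\partial_t\theta+\nabla\cdot(\theta\bu)=0$ in the sense of distributions. Given a subset $\Omega$ of $\R^2_+:=\{x_2>0\}$, let $\Omega_-$ be its mirror image in the $x_1$-axis. A \textit{Sadovskii vortex patch} is a traveling wave with profile $\one_\Omega-\one_{\Omega_-}$ whose two halves meet along a segment. The purpose of this paper is to give a short proof of the following result of Choi--Jeong--Sim \cite[Theorem 1.1]{CJS}.

\begin{thm}\label{thm:main}
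There is a bounded open set $\Omega\subset\R^2_+$ with $\int_\Omega x_2\,d\x=1$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item \textup{(Touching)} The set $\overline{\Omega\cup\Omega_-}$ contains a disc centered at the origin.
\item \textup{(Traveling wave)} Put $\theta_0:=\one_\Omega-\one_{\Omega_-}$ and $\bu_0:=\nabla^\perp\psi[\theta_0]$. Then $\theta(t,\x):=\theta_0(\x-(W,0)t)$ solves \eqref{eq:euler} with
\[
W=\frac13\int_{\R^2}|\bu_0|^2\,d\x>0.
\]
\item \textup{(Symmetry and continuity of the boundary)} There are $h>0$ and a continuous function $l:[0,\infty)\to[0,\infty)$, strictly decreasing on $[0,h]$ and zero on $[h,\infty)$, such that
\[
\Omega=\{x_2>0,\ |x_1|<l(x_2)\},\qquad \overline\Omega=\{0\le x_2\le h,\ |x_1|\le l(x_2)\}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{CJS}, the slice of $\overline\Omega$ at height $s$ is written as $\{|x_1|\le l(s)\}$ for all $s\ge0$. This has to be read at the heights which $\overline\Omega$ reaches, since the higher slices of a bounded set are empty. Statement (iii) makes this explicit, and adds the monotonicity of $l$.
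\end{rmk}

We recall the earlier constructions in Subsection \ref{sub:history}, split Theorem \ref{thm:main} into two statements in Subsection \ref{sub:statements}, and explain the method and its sources in Subsections \ref{sub:ideas} and \ref{sub:discussion}.

\subsection{Background on the Sadovskii vortex patch}\label{sub:history}\leavevmode

\medskip\noindent\textbf{History}. Sadovskii \cite{Sad} computed touching vortex regions in 1971, motivated by the Prandtl--Batchelor description of flows with small viscosity. The patch reappeared numerically as the last member of a family of translating pairs \cite{Pie,ST}. More recently it has served as the limiting profile in a construction of colliding vortex rings \cite{dPJMW}.

\medskip\noindent\textbf{The first existence proofs}. Two independent proofs appeared in 2024. Choi--Jeong--Sim \cite{CJS} maximize the energy with prescribed impulse and bounded mass. They construct two multipliers, use a Poho\v{z}aev identity and small-impulse estimates to show that one of them vanishes, and deduce touching from a bound on the velocity at the center. Huang--Tong \cite{HT1} apply Schauder's theorem to a map on boundary graphs, and also describe the boundary in detail.

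\medskip\noindent\textbf{Later constructions}. Abe--Choi--Jeong--Sim--Woo \cite{ACJSW} dispense with the mass bound by means of a scale-invariant energy inequality, and prove stability. Huang--Tong \cite{HT2} minimize a dual quotient of the stream function. They obtain a minimizer from the P\'olya--Szeg\H{o} inequality and three tightness estimates, derive its equation and regularity, and then prove its monotonicity by rearrangement in $\R^4$. Qin--Sim--Woo \cite{QSW} also use a four-dimensional rearrangement, and prove that maximizing patches are convex. For the generalized SQG equation, Bai--Xue--Xue \cite{BXX} combine Steiner rearrangement, a uniform tail estimate, a perturbation argument for the patch property, and a second rearrangement of the lifted density. The papers \cite{HT2,QSW,BXX} are the closest to the present one.

\subsection{Technical statements}\label{sub:statements}\leavevmode

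The patch will be a superlevel set of the quotient $V=\psi/x_2$. The first statement constructs this function.

\begin{thm}\label{thm:V}
There are $W>0$ and a continuous function $V:\R^2\to(0,\infty)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $V$ is even in each variable, strictly decreasing in $|x_1|$ and in $|x_2|$, and tends to zero at infinity.
\item The set $\Omega:=\{\x\in\R^2_+:V(\x)>W\}$ satisfies
\[
\psi[\one_\Omega-\one_{\Omega_-}]=x_2V\quad\text{in }\R^2,\qquad \int_\Omega x_2\,d\x=1,\qquad W=\frac23\int_\Omega x_2V\,d\x .
\]
\end{enumerate}
\end{thm}

The second is a direct verification. Together they prove Theorem \ref{thm:main}.

\begin{thm}\label{thm:verify}
Any $\Omega$ and $W$ as in Theorem \ref{thm:V} have all the properties listed in Theorem \ref{thm:main}.
\end{thm}

\subsection{Key ideas}\label{sub:ideas}\leavevmode

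\medskip\noindent\textbf{Lifting to four dimensions}. Write points of $\R^4$ as $(x_1,x')\in\R\times\R^3$. To a vorticity $0\le\omega\le1$ on $\R^2_+$ we attach the density $f=\omega(x_1,|x'|)/|x'|$. The Newtonian potential $v$ of $f$ is then $\psi/x_2$, and the impulse of $\omega$ is a multiple of $\int f$. We therefore look for a solution of
\begin{equation}\label{eq:fixed}
f=\frac{\one_{\{v>W\}}}{|x'|}.
\end{equation}

\medskip\noindent\textbf{Monotonicity as a constraint}. We maximize the energy only over those $0\le f\le1/|x'|$ which are non-increasing in $|x_1|$ and in $|x'|$. Their potentials are monotone too, so they are small outside a cylinder as soon as they are small at two points. This gives compactness. The same monotonicity gives touching, because a nonempty superlevel set must contain the origin, and it makes the boundary a continuous graph.

\medskip\noindent\textbf{One competitor is enough}. A monotone class admits few variations. However, it is convex, and it contains the right-hand side of \eqref{eq:fixed} whenever it contains $f$. By scaling, the energy is at most $I\mu^{4/3}$, where $\mu$ is the impulse and $I$ is the maximal energy at $\mu=1$. We differentiate this inequality along the segment from a maximizer to the right-hand side of \eqref{eq:fixed}, with $W:=\frac43I$ chosen in advance. This one computation gives the equation, the patch property, the bounded support and the speed.

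\subsection{Further discussion and an open problem}\label{sub:discussion}\leavevmode

\medskip\noindent\textbf{Sources of the ingredients}. The lifting goes back to Ni \cite{Ni} for vortex rings, and to Yang \cite{Yang} and Burton \cite{Bur96} for vortex pairs. For Sadovskii patches, the quotient $\psi/x_2$ and its vertical monotonicity were used in \cite{HT1}, the lifting in \cite{HT2,QSW,BXX}, and the scale-invariant energy inequality in \cite{ACJSW}. Lemma \ref{lem:cut} is the usual splitting of a kernel into near and far parts (compare \cite[Section 2]{BXX}). Definition \ref{def:mon} comes from the theory of polarization \cite{BS}, and Lemma \ref{lem:mon} is the integral form of the moving plane method \cite{CLO}. Comparing a maximizer with a superlevel set of its own potential is standard in the vorticity method \cite{Bur88}, and variational problems over monotone functions appear, for instance, in \cite{SeT}. Our contribution is to impose both monotonicities from the start, so that they replace the symmetrizations, the tail estimates and the analysis of multipliers.

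\medskip\noindent\textbf{Scope}. The works in Subsection \ref{sub:history} prove more than existence. They treat stability, finer boundary regularity, or the structure of every maximizer, and we do not reprove those results. We do check that our patch maximizes the energy without any monotonicity constraint, so the known results on maximizers apply to it. Uniqueness remains open (see \cite[Section 1.5]{QSW}), and in the present setting it suggests the following question.

\begin{quest}
Is the pair $(V,W)$ in Theorem \ref{thm:V} unique?
\end{quest}

\subsection{Outline of the paper}\leavevmode

Section \ref{sec:prelim} contains three lemmas on Newtonian potentials. Theorem \ref{thm:V} is proved in Section \ref{sec:max}, and Theorem \ref{thm:verify} in Section \ref{sec:verify}. Section \ref{sec:free}, which is not needed for Theorem \ref{thm:main}, removes the monotonicity constraint.

\section{Preliminaries}\label{sec:prelim}

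\subsection{Notations}
\begin{itemize}[leftmargin=1.5em]
\item Points of $\R^4$ are written $X=(x_1,x')$, and $e_1,\dots,e_4$ is the standard basis. Integrals without a stated domain are over $\R^4$. The space $C_0$ consists of the continuous functions on $\R^4$ which tend to zero at infinity.
\item We put $N(X):=(2\pi|X|)^{-2}$ and $K:=\{f\in L^1(\R^4):0\le f\le1/|x'|\ \text{a.e.}\}$. Note that $1/|x'|$ is locally integrable. For $f\in K$, the potential, impulse and energy are
\[
v_f:=N*f,\qquad \mu(f):=\frac1{4\pi}\int f,\qquad E(f):=\frac1{8\pi}\int fv_f .
\]
\item The Green function of $\R^2_+$ is $G(\x,\y):=\frac1{2\pi}\log\big(|\x-\y^*|/|\x-\y|\big)$, where $\y^*:=(y_1,-y_2)$.
\end{itemize}

\subsection{Three lemmas on the potential}\leavevmode

The following is the only potential estimate needed in the construction.

\begin{lem}\label{lem:cut}
For $\delta>0$, let $N_\delta:=\min\{N,(2\pi\delta)^{-2}\}\in C_0$. Every $f\in K$ satisfies
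\begin{equation}\label{eq:cut}
0\le v_f-N_\delta*f\le\delta\quad\text{in }\R^4.
\end{equation}
Consequently $v_f\in C_0$ and $v_f\le1+\mu(f)$.
\end{lem}

\begin{proof}
We have $0\le (N-N_\delta)(Z)\le N(Z)\one_{\{|z'|<\delta\}}$ and $\int_\R N(z_1,z')\,dz_1=1/(4\pi|z'|)$. The mean of $1/|x'-z'|$ over the sphere $|z'|=\rho$ in $\R^3$ is $1/\max\{|x'|,\rho\}\le1/\rho$. Hence
\[
0\le\big((N-N_\delta)*f\big)(X)\le\frac1{4\pi}\int_{|z'|<\delta}\frac{dz'}{|z'|\,|x'-z'|}\le\int_0^\delta d\rho=\delta .
\]
Since $f\in L^1$, each $N_\delta*f$ lies in $C_0$, and so does their uniform limit $v_f$. Taking $\delta=1$ gives $v_f\le1+\mu(f)/\pi$.
\end{proof}

Next we relate $v_f$ to the planar stream function.

\begin{lem}\label{lem:lift}
Let $\omega:\R^2_+\to[0,1]$ be measurable with $x_2\omega\in L^1(\R^2_+)$, and let $f(X):=\omega(x_1,|x'|)/|x'|$. Then $f\in K$, and
\[
x_2\,v_f(x_1,x_2,0,0)=\int_{\R^2_+}G(\x,\y)\omega(\y)\,d\y\qquad\text{for }\x\in\R^2_+ .
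\]
Moreover,
\[
\mu(f)=\int_{\R^2_+}x_2\omega\,d\x,\qquad E(f)=\frac12\int_{\R^2_+}x_2\,v_f(x_1,x_2,0,0)\,\omega(\x)\,d\x .
\]
\end{lem}

\begin{proof}
The last two formulas follow from polar coordinates in $x'$, as $v_f$ is radial in $x'$. For the first one, write $Y=(y_1,y')$, let $y_2:=|y'|$, and let $\tau$ be the cosine of the angle between $y'$ and $(1,0,0)$. Then
\[
v_f(x_1,x_2,0,0)=\frac1{4\pi^2}\int_{\R^2_+}\frac{\omega(\y)}{y_2}\int_{-1}^1\frac{2\pi y_2^2\,d\tau}{(x_1-y_1)^2+x_2^2+y_2^2-2x_2y_2\tau}\,d\y
=\frac1{4\pi x_2}\int_{\R^2_+}\omega(\y)\log\frac{|\x-\y^*|^2}{|\x-\y|^2}\,d\y .\qedhere
\]
\end{proof}

We express monotonicity through reflections, so that it visibly passes to weak limits.

\begin{defn}\label{def:mon}
A half-space $H=\{X\cdot e<c\}$ is admissible if $c\ge0$ and the unit vector $e$ is parallel or orthogonal to $e_1$. Let $\sigma_H$ be the reflection in $\partial H$. We define
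\[
\Km:=\{f\in K:\ f\ge f\circ\sigma_H\ \text{a.e. in }H,\ \text{for every admissible }H\}.
\]
\end{defn}

For $X\in H$, the reflection $\sigma_H$ changes only one of $x_1$ and $x'$, and $|\sigma_HX|\ge|X|$. Therefore
\begin{equation}\label{eq:suff}
\text{if $f(X)=F(|x_1|,|x'|)$ lies in $K$ and $F$ is non-increasing in each variable, then $f\in\Km$.}
\end{equation}

\begin{lem}\label{lem:mon}
If $0\ne f\in\Km$, then $v_f$ depends only on $|x_1|$ and $|x'|$, and is strictly decreasing in each of them.
\end{lem}

\begin{proof}
Let $H=\{X\cdot e<c\}$ be admissible and $\sigma=\sigma_H$. If $c=0$, then $\sigma H$ is admissible as well, so $f=f\circ\sigma$ and $v_f=v_f\circ\sigma$. These reflections generate $O(1)\times O(3)$, which proves the first assertion.

If $c>0$, then $f\ne f\circ\sigma$. Otherwise $f$ would be invariant under two parallel reflections, hence periodic, which is impossible for a nonzero integrable function. For $X\in H$, splitting $\R^4$ into $H$ and $\sigma H$ gives
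\[
v_f(X)-v_f(\sigma X)=\int_H\big[N(X-Y)-N(X-\sigma Y)\big]\big[f(Y)-f(\sigma Y)\big]\,dY>0,
\]
because the first bracket is positive and the second is nonnegative and not a.e.\ zero. To compare the values $0\le a<b$ of the first or second coordinate, take $c=(a+b)/2$ and $e=e_1$ or $e=e_2$.
\end{proof}

\section{Existence of a monotone maximizer of patch-type}\label{sec:max}

In this section we prove Theorem \ref{thm:V}.

\subsection{Variational problem in the monotone class}\leavevmode

Set
\[
I:=\sup\{E(f):f\in\Km,\ \mu(f)=1\}.
\]
The class $\Km$ is convex. It is also invariant under the dilations $f\mapsto\lambda^{-1}f(\cdot/\lambda)$, which multiply $\mu$ by $\lambda^3$ and $E$ by $\lambda^4$. It contains $\one_{\{|X|<1\}}/|x'|$, so $I>0$, and Lemma \ref{lem:cut} gives $I\le1$. By dilation,
\begin{equation}\label{eq:scale}
E(f)\le I\mu(f)^{4/3}\qquad\text{for all }f\in\Km .
\end{equation}

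\subsection{Existence of a maximizer}

\begin{prop}\label{prop:exist}
There is $f\in\Km$ with $\mu(f)=1$ and $E(f)=I$.
\end{prop}

\begin{proof}
Take $f_n\in\Km$ with $\mu(f_n)=1$ and $E(f_n)\to I$. Along a subsequence, $|x'|f_n$ converges weak-$*$ in $L^\infty$ to a function $|x'|f$ with values in $[0,1]$. As $1/|x'|$ is locally integrable,
\begin{equation}\label{eq:weak}
\int f_n\varphi\to\int f\varphi
\end{equation}
for every bounded measurable $\varphi$ with bounded support. Thus $\mu(f)\le1$, and the linear inequalities of Definition \ref{def:mon} pass to the limit, so $f\in\Km$. By uniform approximation, \eqref{eq:weak} also holds for $\varphi\in C_0$. In particular $N_\delta*f_n\to N_\delta*f$ pointwise for each $\delta>0$. By \eqref{eq:cut}, the potentials $v_n:=v_{f_n}\le2$ converge pointwise to $v:=v_f\in C_0$.

Given $\varepsilon>0$, choose $R>0$ with $v(Re_1)<\varepsilon$ and $v(Re_2)<\varepsilon$. For large $n$, the function $v_n$ is also less than $\varepsilon$ at these two points. By Lemma \ref{lem:mon}, it is then less than $\varepsilon$ everywhere outside the cylinder $Q:=\{|x_1|<R,\ |x'|<R\}$. Hence
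\[
8\pi E(f_n)\le\int_Qf_nv+\int_Q\frac{|v_n-v|}{|x'|}+4\pi\varepsilon .
\]
The first integral tends to $\int_Qfv\le8\pi E(f)$ by \eqref{eq:weak}, and the second tends to zero by dominated convergence. Since $\varepsilon$ is arbitrary, $I\le E(f)$. Now \eqref{eq:scale} gives $I\le E(f)\le I\mu(f)^{4/3}\le I$, so equality holds throughout.
\end{proof}

\subsection{The maximizer is a patch}

\begin{prop}\label{prop:patch}
Let $f$ be as in Proposition \ref{prop:exist}, and put $v:=v_f$ and $W:=\frac43I$. Then $f=\one_{\{v>W\}}/|x'|$ a.e.
\end{prop}

\begin{proof}
Let $g:=\one_{\{v>W\}}/|x'|$. The set $\{v>W\}$ is bounded because $v\in C_0$ and $W>0$, so $g\in K$. By Lemma \ref{lem:mon} and \eqref{eq:suff}, $g\in\Km$. Hence $f_t:=f+t(g-f)$ lies in $\Km$ for $0\le t\le1$. By \eqref{eq:scale}, the function $E(f_t)-I\mu(f_t)^{4/3}$ is nonpositive, and it vanishes at $t=0$. As $E$ is a symmetric quadratic form and $\mu$ is linear, its derivative at $t=0$ is
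\[
\frac1{4\pi}\int v\,(g-f)-\frac43I\cdot\frac1{4\pi}\int(g-f)=\frac1{4\pi}\int(v-W)(g-f)\le0 .
\]
The last integrand is nonnegative, since $g=1/|x'|\ge f$ where $v>W$, and $g=0\le f$ elsewhere. Therefore $f=g$ a.e.\ on $\{v\ne W\}$. The set $\{v=W\}$ is null, because by Lemma \ref{lem:mon} it meets each line parallel to $e_1$ in at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
With $f$, $v$ and $W$ as above, define $V(\x):=v(x_1,x_2,0,0)$. Lemmas \ref{lem:cut} and \ref{lem:mon} show that $V$ is continuous and satisfies (a). By Proposition \ref{prop:patch}, $f(X)=\one_\Omega(x_1,|x'|)/|x'|$ a.e., so Lemma \ref{lem:lift} applies with $\omega=\one_\Omega$. It gives
\[
x_2V=\int_\Omega G(\x,\y)\,d\y=\psi[\one_\Omega-\one_{\Omega_-}]\quad\text{in }\R^2_+,
\]
and the outer identity extends to $\R^2$ because both sides are odd in $x_2$. The same lemma gives $\int_\Omega x_2\,d\x=\mu(f)=1$ and $W=\frac43E(f)=\frac23\int_\Omega x_2V\,d\x$.
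\end{proof}

\section{Touching, boundary and traveling speed}\label{sec:verify}

In this section we prove Theorem \ref{thm:verify}, which completes the proof of Theorem \ref{thm:main}. The set $\Omega$ is open and bounded because $V$ is continuous and tends to zero at infinity. It is nonempty because its impulse is $1$.

\subsection{Proof of (i)}
The maximum of $V$ is attained at the origin, so $V(0,0)>W$. By continuity, $V>W$ on a disc centered at the origin. Apart from its horizontal diameter, this disc lies in $\Omega\cup\Omega_-$. \qed

\subsection{Proof of (iii)}
By (a), there is a unique $h>0$ with $V(0,h)=W$, and for each $s\in[0,h]$ there is a unique $l(s)\ge0$ with $V(l(s),s)=W$. Again by (a), $l$ is strictly decreasing and $l(h)=0$. The graph of $l$ is the compact set $\{V=W\}\cap[0,\infty)^2$, so $l$ is continuous. Extend $l$ by zero to $(h,\infty)$. For $x_2\geq0$, the inequality $V(\x)>W$ is equivalent to $|x_1|<l(x_2)$, which is the formula for $\Omega$. The formula for $\overline\Omega$ follows, since $l$ is continuous and is positive exactly on $[0,h)$. \qed

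\subsection{Proof of (ii)}
As $\theta_0$ is bounded and has bounded support, $\psi:=\psi[\theta_0]$ is of class $C^1$ and $-\Delta\psi=\theta_0$ weakly. Put
\[
\Psi:=\psi-Wx_2=x_2(V-W),\qquad P:=|x_2|(V-W)_+ ,
\]
where $a_+:=\max\{a,0\}$. Then $P=\Psi_+$ on $\{x_2\ge0\}$ and $P=(-\Psi)_+$ on $\{x_2\le0\}$. So $P$ is locally Lipschitz in $\R^2$, and the chain rule for the positive part gives $\nabla P=\theta_0\nabla\Psi$ a.e. Consequently
\[
\nabla\cdot\big(\theta_0\,(\bu_0-(W,0))\big)=\nabla\cdot(\theta_0\nabla^\perp\Psi)=\nabla\cdot\nabla^\perp P=0
\]
in the sense of distributions. This says exactly that $\theta_0(\x-(W,0)t)$ solves \eqref{eq:euler}.

Finally, $\theta_0$ has mean zero, so $\psi=O(|\x|^{-1})$ and $\nabla\psi=O(|\x|^{-2})$ at infinity. We may thus integrate by parts and use (b) to obtain
\[
\int_{\R^2}|\bu_0|^2\,d\x=\int_{\R^2}\psi\,\theta_0\,d\x=2\int_\Omega x_2V\,d\x=3W .
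\]
This completes the proof. \qed

\section{Variational problem without monotonicity}\label{sec:free}

We conclude by showing that the restriction to $\Km$ costs no energy. This is the only place where rearrangements occur, and the argument follows the symmetrization of the lifted density in \cite{QSW,BXX}. We use Riesz's inequality \cite[Theorem 3.7]{LL}: if $a,b,k\ge0$ are measurable on $\R^n$ and their positive superlevel sets have finite measure, then $\iint a(x)k(x-y)b(y)\,dx\,dy$ does not decrease when all three are replaced by their symmetric decreasing rearrangements.

\begin{prop}
Among all measurable $\omega:\R^2_+\to[0,1]$ with $\int_{\R^2_+}x_2\omega\,d\x=1$, the patch $\one_\Omega$ of Section \ref{sec:max} maximizes the kinetic energy $\frac12\iint G(\x,\y)\omega(\x)\omega(\y)\,d\x\,d\y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift}, it suffices to show that $E(f)\le I$ for every $f\in K$ with $\mu(f)=1$. Rearrange $f$ in $x_1$ for fixed $x'$, then in $x'$ for fixed $x_1$, and call the result $f^\sharp$. Both steps preserve $\mu$. Neither decreases $E$, by Riesz's inequality applied to pairs of slices. Rearrangement preserves order, so the bound by $1/|x'|$ survives both steps, and the monotonicity in $|x_1|$ survives the second. Hence $f^\sharp\in\Km$ by \eqref{eq:suff}, and $E(f)\le E(f^\sharp)\le I$.
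\end{proof}

\end{document}
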